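\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\mor}{\mathrm{mor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\title{Artinian Partial Skew Groupoid Rings without Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha=\{\alpha_g : R_{g^{-1}}\to R_g\}_{g\in\mor(G)}$ be an arbitrary
partial action of a groupoid $G$ on a ring $R$, which need be neither
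associative nor unital. We show that $R\star_\alpha G$ is left artinian if and
only if all but finitely many $R_g$ are zero and $R$ satisfies the descending
chain condition on certain left ideals, which we call $\alpha$-closed. We then
show that the second condition can be replaced by left artinianity of $R$ for
all partial actions on associative rings, for all global actions, and for a
class of partial actions on alternative rings which contains the unital ones.
This extends theorems of Park and of Nystedt, \"Oinert and Pinedo. In general
the replacement is impossible: we construct partial actions of the group of
order two on a Lie algebra, on a Jordan algebra, and a unital one on a
commutative algebra, for which $R\star_\alpha G$ is artinian although $R$ is not.
\end{abstract}

\maketitle

\pagestyle{headings}

\section{Introduction}

By a theorem of I. G. Connell \cite{C} from 1963, a group ring over an
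associative unital ring is artinian on a given side exactly when the group is
finite and the coefficient ring is artinian on that side. D. S. Passman
\cite{Pas} found that twisted group rings of infinite groups can be artinian,
so finiteness of the group is not a consequence of the grading alone. For skew
group rings, however, J. K. Park obtained the following in 1979.

\begin{teo}[Park {\cite[Theorem 3.3]{P}}]\label{Park}
Let $E$ be a non-zero associative unital ring, let $H$ be a group and let
$\beta : H\to\Aut(E)$ be a homomorphism. The skew group ring $E*_\beta H$ is
left (right) artinian precisely when $H$ is finite and $E$ is left (right)
artinian.
\end{teo}

This article is concerned with the analogue of Theorem \ref{Park} for partial
actions. Partial skew group rings were introduced by M. Dokuchaev and R. Exel
\cite{DE}, and for their groupoid version we follow \cite{BP,NOP}. Throughout,
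a \emph{ring} is an additive group with a biadditive multiplication; neither
associativity nor an identity element is assumed. If $A$ and $B$ are subsets of
a ring, then $AB$ is the additive group generated by the products $ab$.

Let $G$ be a groupoid. We regard $\ob(G)$ as a subset of $\mor(G)$ and write
$d(g)$ and $c(g)$ for the domain and codomain of $g$, so that $gh$ is defined
when $d(g)=c(h)$. The group of morphisms $e\to e$ is denoted by $G_e$. A
\emph{partial action} $\alpha$ of $G$ on a ring $R$ consists of a decomposition
$R=\oplus_{e\in\ob(G)}R_e$ into ideals, together with an ideal $R_g$ of
$R_{c(g)}$ and a ring isomorphism $\alpha_g : R_{g^{-1}}\to R_g$ for each
$g\in\mor(G)$, such that:
\begin{itemize}
\item[(P1)] $\alpha_e=\id_{R_e}$ for $e\in\ob(G)$;
\item[(P2)] if $d(g)=c(h)$, then $\alpha_{gh}$ extends the partially defined
map $\alpha_g\circ\alpha_h$.
\end{itemize}
The \emph{partial skew groupoid ring} $R\star_\alpha G$ is the additive group
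$\oplus_{g\in\mor(G)}R_g\delta_g$ with the product
\begin{equation}\label{product}
(r\delta_g)(x\delta_h)=
\begin{cases}
\alpha_g\bigl(\alpha_{g^{-1}}(r)\,x\bigr)\delta_{gh} & \text{if } d(g)=c(h),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
We call $\alpha$ \emph{global} if $R_g=R_{c(g)}$ for all $g$, and \emph{unital}
if each non-zero $R_g$ has an identity element. We say that $\alpha$ has
\emph{finite support} if $R_g=\{0\}$ for all but finitely many $g\in\mor(G)$.
The starting point of this article is the following result.

\begin{teo}[Nystedt, \"Oinert and Pinedo {\cite[Theorems 1.2 and 1.3]{NOP}}]\label{NOP}
Let $\alpha$ be unital, and suppose that $\alpha$ is global or that $R$ is
alternative. Then $R\star_\alpha G$ is left (right) artinian if and only if
$\alpha$ has finite support and $R$ is left (right) artinian.
\end{teo}

Related criteria have since been obtained by D. L\"annstr\"om \cite{La} for
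epsilon-strong gradings by torsion-free groups, by D. Bagio, A. Paques and
H. Pinedo \cite{BPP} for unital partial actions of group type, and by
P. Lundstr\"om \cite{Lu} for skew category algebras. These works deal with
associative rings, and all of them require identity elements in the relevant
ideals. For a general partial action there are no such elements, and
$R\star_\alpha G$ may fail to be associative even if $R$ is associative
\cite[Example 3.5]{DE}.

Our first theorem characterizes artinianity with no assumption on $G$, $R$ or
$\alpha$. For $g\in\mor(G)$ and $a\in R_{g^{-1}}$, define
\[
\lambda_{g,a} : R_{d(g)}\to R_{c(g)},\qquad \lambda_{g,a}(x)=\alpha_g(ax).
\]
A \emph{loop at $e\in\ob(G)$} is a map
$\lambda_{g_n,a_n}\circ\cdots\circ\lambda_{g_1,a_1} : R_e\to R_e$, where
$n\geq 1$ and the product $g_n\cdots g_1$ is defined and equal to $e$. The left
multiplications $\lambda_{e,a}$ are loops. We call a left ideal of $R_e$
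\emph{$\alpha$-closed} if every loop at $e$ maps it into itself. Right ideals
are treated in the same way, with $\alpha_g(xa)$ in place of $\alpha_g(ax)$.

\begin{teo}\label{General}
Let $\alpha$ be any partial action of a groupoid $G$ on a ring $R$. Then
$R\star_\alpha G$ is left (right) artinian if and only if
\begin{enumerate}[{\rm (i)}]
\item $\alpha$ has finite support, and
\item for each $e\in\ob(G)$, the ring $R_e$ satisfies the descending chain
condition on $\alpha$-closed left (right) ideals.
\end{enumerate}
In particular, if $R$ is left (right) artinian, then $R\star_\alpha G$ is left
(right) artinian if and only if $\alpha$ has finite support.
\end{teo}

The second theorem gives situations in which (ii) takes its classical form.

\begin{teo}\label{Classical}
Let $\alpha$ be a partial action of a groupoid $G$ on a ring $R$, and suppose
that one of the following holds:
\begin{enumerate}[{\rm (a)}]
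\item $R$ is associative;
\item $\alpha$ is global;
\item each non-zero $R_g$ has an identity element which lies in the center of $R$;
\item $R$ is alternative, and each $R_g$ is additively generated by the elements
$a^2$ and $aba$, for $a,b\in R_g$;
\item $R$ is alternative, $2R=R$, and $R_gR_g=R_g$ for each $g$.
\end{enumerate}
Then $R\star_\alpha G$ is left (right) artinian if and only if $\alpha$ has
finite support and $R$ is left (right) artinian.
\end{teo}

The third theorem shows that some such hypothesis is needed.

\begin{teo}\label{Counter}
Let $G$ be the group of order two. In each of the following settings there is a
partial action $\alpha$ of $G$ on $R$ such that $R\star_\alpha G$ is both left
and right artinian, while $R$ is neither:
\begin{enumerate}[{\rm (a)}]
\item $R$ is a commutative unital algebra and $\alpha$ is unital;
\item $R$ is a unital special Jordan algebra;
\item $R$ is a Lie algebra.
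\end{enumerate}
\end{teo}

Let us compare these results with Theorem \ref{NOP}. Its global case is extended
by Theorem \ref{Classical}(b), where units are no longer needed. Its alternative
case is extended by Theorem \ref{Classical}(d), which applies as soon as every
$x\in R_g$ has some $u\in R_g$ with $ux=xu=x$, since then $x=uxu$. On the other
hand, by Theorem \ref{Counter}(a), the assumption ``global or alternative''
cannot be deleted from Theorem \ref{NOP}. One case of the classical formulation
is not decided here: if $R$ is alternative and the ideals $R_g$ are arbitrary,
then Theorem \ref{General} applies, but we do not know whether (i) and (ii)
force $R$ to be left artinian.

The proofs in \cite{NOP} pass to a semisimple quotient of $R$, and the identity
elements ensure that no non-zero $R_g$ is lost in this step. We work instead
with the minimal graded left ideals of $R\star_\alpha G$, on which the groupoid
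acts by shifting degrees. The use of stabilizers and endomorphism rings of
graded semisimple modules is borrowed from E. C. Dade's Clifford theory for
graded rings \cite{D}, and the argument ends with an appeal to
Theorem \ref{Park}.

The article is organized as follows. Section \ref{sec:prel} collects some
elementary facts. In Section \ref{sec:general} we prove Theorem \ref{General},
and in Section \ref{sec:classical} we prove Theorem \ref{Classical}. The
examples which establish Theorem \ref{Counter} are given in
Section \ref{sec:examples}. Section \ref{sec:app} contains applications to
groupoid rings, to restricted actions and to partial actions on spaces.

\section{Preliminaries on Modules and Partial Actions}\label{sec:prel}

From now on, $\alpha$ is a partial action of a groupoid $G$ on a ring $R$, and
$S=R\star_\alpha G$.

Let $M$ be an additive group with a set $\Lambda$ of additive operators. We say
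that $M$ is \emph{artinian} over $\Lambda$ if its $\Lambda$-stable subgroups
satisfy the descending chain condition. A \emph{left $S$-module} is an additive
group $M$ with a biadditive map $S\times M\to M$; here the operators are the
multiplications by elements of $S$, and the stable subgroups are called
submodules.

\begin{prop}\label{modules}
If $N$ is a $\Lambda$-stable subgroup of $M$, then $M$ is artinian if and only
if $N$ and $M/N$ are artinian. A finite sum of artinian $\Lambda$-stable
subgroups is artinian.
\end{prop}

\begin{proof}
These are the usual facts about modules, applied to the associative ring of
endomorphisms of $M$ generated by $\Lambda$ and $\id_M$.
\end{proof}

\begin{prop}\label{transport}
If $d(g)=c(h)$, then $\alpha_{g^{-1}}=\alpha_g^{-1}$ and
$\alpha_g(R_{g^{-1}}\cap R_h)=R_g\cap R_{gh}$.
\end{prop}

\begin{proof}
The first claim follows from (P1) and (P2). If $x\in R_{g^{-1}}\cap R_h$, then
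$\alpha_{h^{-1}}\circ\alpha_{g^{-1}}$ is defined at $\alpha_g(x)$, so
$\alpha_g(x)\in R_{gh}$ by (P2). This gives one inclusion. The other follows by
applying it to the pair $(g^{-1},gh)$.
\end{proof}

\begin{prop}\label{opposite}
The map $r\delta_g\mapsto\alpha_{g^{-1}}(r)\delta_{g^{-1}}$ is an isomorphism
from $S^{\op}$ to $R^{\op}\star_\alpha G$.
\end{prop}

\begin{proof}
The map is an additive bijection. Let $d(g)=c(h)$, $r\in R_g$ and $x\in R_h$,
and put $a=\alpha_{g^{-1}}(r)$. By (P2), the image of $(r\delta_g)(x\delta_h)$
is $\alpha_{h^{-1}}(ax)\delta_{h^{-1}g^{-1}}$. This is the product
$(\alpha_{h^{-1}}(x)\delta_{h^{-1}})(a\delta_{g^{-1}})$ in
$R^{\op}\star_\alpha G$. If $d(g)\neq c(h)$, then both products are zero.
\end{proof}

The hypotheses of Theorem \ref{Classical} hold for $R$ if and only if they hold
for $R^{\op}$. By Proposition \ref{opposite}, it is therefore enough to prove
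the left-handed versions of Theorems \ref{General} and \ref{Classical}.

The \emph{center} of $R$ consists of the elements which commute and associate
with all elements of $R$. The ring $R$ is \emph{alternative} if $x(xy)=x^2y$ and
$(yx)x=yx^2$ for all $x,y\in R$. In that case $(xy)x=x(yx)$, and we write $xyx$
for this element. With the notation $x\circ y=xy+yx$, every alternative ring
satisfies
\begin{align}
x(yz)+y(xz)&=(x\circ y)z, \label{alt1}\\
x(y(xz))&=(xyx)z, \label{alt2}\\
x(y(wz))+w(y(xz))&=\bigl(x(yw)+w(yx)\bigr)z. \label{alt3}
\end{align}
Indeed, \eqref{alt1} is the linearized left alternative law, \eqref{alt2} is the
left Moufang identity \cite[Chapter 2]{ZSSS}, and \eqref{alt3} is the
linearization of \eqref{alt2}.

\section{Artinian Partial Skew Groupoid Rings}\label{sec:general}

In this section, we prove Theorem \ref{General}. We begin by embedding $S$ in a
module on which all shifts of degree are defined. Put
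\[
P=\bigoplus_{g\in\mor(G)}P_g,\qquad\text{where } P_g=R_{c(g)}\delta_g .
\]
Formula \eqref{product} makes sense for $r\in R_g$ and any $x\in R_{c(h)}$. It
turns $P$ into a left $S$-module which contains $S$ as a submodule. Note that
\begin{equation}\label{identitydegree}
P_e\subseteq S\quad\text{for every } e\in\ob(G).
\end{equation}
For $e\in\ob(G)$, the sum $P^e=\oplus_{d(g)=e}P_g$ is a submodule, and $P$ is
the direct sum of these submodules. For $h\in\mor(G)$, define the \emph{shift}
\[
\rho_h : P^{c(h)}\to P^{d(h)},\qquad \rho_h(x\delta_g)=x\delta_{gh}.
\]
The coefficient in \eqref{product} does not depend on the degree of the right
hand factor. Hence $\rho_h$ is an isomorphism of left $S$-modules. Moreover,
$\rho_k\rho_h=\rho_{hk}$ whenever $hk$ is defined.

A submodule $L$ of $P$ is \emph{graded} if it is the sum of its components
$L_g=L\cap P_g$, and its \emph{support} is
$\supp L=\{g\in\mor(G)\mid L_g\neq\{0\}\}$. We call $L$ \emph{graded simple} if
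it is minimal among the non-zero graded submodules. Such an $L$ lies in $P^e$
for some $e$. If $c(h)=e$, then $\rho_h(L)$ is again graded simple, with support
$(\supp L)h$. Finally, a homomorphism between graded submodules is \emph{graded}
if it maps each component into the component of the same degree. The kernel and
image of such a map are graded, so a non-zero graded homomorphism between graded
simple modules is an isomorphism.

For a graded submodule $M$ of $P$, let $\soc M$ be the sum of its graded simple
submodules.

\begin{lema}\label{socle}
Let $M$ be a non-zero artinian graded submodule of $P$. Then
$\soc M=L_1\oplus\cdots\oplus L_n$ for some $n\geq1$ and graded simple modules
$L_i$. Every graded simple submodule of $M$ has the same support as one of the
$L_i$.
\end{lema}

\begin{proof}
By the descending chain condition, $M$ has a graded simple submodule $L_1$.
Suppose that $L_1\oplus\cdots\oplus L_i\neq\soc M$. Then some graded simple
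$L_{i+1}\subseteq M$ is not contained in this sum, and so meets it trivially.
The process must stop, because the tails of an infinite direct sum would form a
strictly descending chain. If $L\subseteq M$ is graded simple, then one of the
projections $L\to L_i$ is non-zero, and hence is a graded isomorphism.
\end{proof}

The next result is the only place where Theorem \ref{Park} is used. Compare
\cite{KZ}, where it is shown that a group module $MG$ over a group ring can be
artinian and non-zero only when the group is finite.

\begin{prop}\label{finitegroup}
Let $e\in\ob(G)$ and let $H$ be a subgroup of $G_e$. Suppose that $P^e$ has a
non-zero artinian graded submodule $M$ such that $\rho_h(M)\subseteq M$ for all
$h\in H$. Then $H$ is finite.
\end{prop}

\begin{proof}
Put $N=\soc M$, and let $E$ be the ring of graded endomorphisms of $N$. By
Lemma \ref{socle} and the usual argument with Schur's lemma, $E$ is a non-zero
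finite product of matrix rings over division rings. Each component $N_g$ is a
left $E$-module.

The shifts $\rho_h$, for $h\in H$, permute the graded simple submodules of $M$.
Thus $u_h=\rho_{h^{-1}}|_N$ is an automorphism of $N$. We have $u_hu_k=u_{hk}$
and $u_h(N_g)=N_{gh^{-1}}$. Therefore $\beta_h(f)=u_hfu_h^{-1}$ defines a
homomorphism $\beta : H\to\Aut(E)$. Let
$T=E*_\beta H=\oplus_{h\in H}E\bar h$. The rule $(f\bar h)x=f(u_h(x))$ makes $N$
a unital left $T$-module, and the elements of $T$ act as $S$-module
endomorphisms. By Theorem \ref{Park}, it suffices to show that $T$ is right
artinian.

Let $\mathfrak m$ be a minimal left ideal of $E$. Since $E$ acts faithfully on
$N$, we have $\mathfrak m x\neq\{0\}$ for some $g$ and some $x\in N_g$. Then
$\mathfrak m x\cong\mathfrak m$, and $\mathfrak m x$ is a direct summand of
$N_g$ because $E$ is semisimple. Hence $\mathfrak m$ is the image of an
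$E$-linear map $N_g\to E$. As $E$ is a sum of minimal left ideals, we obtain
degrees $g_1,\ldots,g_m$, elements $x_i\in N_{g_i}$ and $E$-linear maps
$\varphi_i : N_{g_i}\to E$ such that $\sum_i\varphi_i(x_i)=1$.

The degrees $g_ih^{-1}$, for $h\in H$, are pairwise distinct. We may therefore
define an additive map $\psi_i : N\to T$ by
\[
\psi_i(u_h(x))=\bar h\,\varphi_i(x)\qquad (h\in H,\ x\in N_{g_i}),
\]
and by $\psi_i(N_g)=\{0\}$ for $g\notin g_iH$. Clearly $\psi_i$ commutes with
the action of each $\bar k$, for $k\in H$. For $f\in E$ we have
\[
\psi_i(fu_h(x))=\psi_i\bigl(u_h(\beta_{h^{-1}}(f)x)\bigr)
=\bar h\,\beta_{h^{-1}}(f)\varphi_i(x)=f\,\bar h\,\varphi_i(x).
\]
Thus $\psi_i$ is $T$-linear, and $\sum_i\psi_i(x_i)=1$.

Now let $A$ be a right ideal of $T$. Then $AN$ is an $S$-submodule of $N$, and
$\psi_i(AN)=A\psi_i(N)\subseteq A$. Every $t\in A$ equals $\sum_i\psi_i(tx_i)$.
Consequently $A=\sum_i\psi_i(AN)$, so the inclusion preserving map $A\mapsto AN$
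is injective. Since $N$ is artinian, $T$ is right artinian.
\end{proof}

\begin{lema}\label{shift}
If $L$ is a graded simple submodule of $P$ and $y\in\supp L$, then
$\rho_{y^{-1}}(L)\subseteq S$.
\end{lema}

\begin{proof}
The graded simple module $\rho_{y^{-1}}(L)$ has a non-zero component in degree
$yy^{-1}=c(y)$. By \eqref{identitydegree}, this component lies in $S$. Hence
$\rho_{y^{-1}}(L)\cap S$ is a non-zero graded submodule of $\rho_{y^{-1}}(L)$,
and so it is all of $\rho_{y^{-1}}(L)$.
\end{proof}

\begin{prop}\label{simplesupport}
If $S$ is left artinian, then every graded simple submodule of $S$ has finite
support.
\end{prop}

\begin{proof}
Let $L\subseteq S$ be graded simple and suppose that $Y=\supp L$ is infinite. By
Lemma \ref{shift}, each of the sets $Yy^{-1}$, for $y\in Y$, is the support of a
graded simple submodule of $S$. By Lemma \ref{socle}, there are only finitely
many such supports. Hence there are an infinite subset $Y_0$ of $Y$ and a set
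$Z$ such that $Yy^{-1}=Z$ for all $y\in Y_0$.

Fix $y_0\in Y_0$, and put $e=c(y_0)$ and $L'=\rho_{y_0^{-1}}(L)\subseteq P^e$.
Then $\supp L'=Z$ and $e\in Z$. Consider the group
\[
H=\{h\in G_e\mid Zh=Z\}.
\]
Let $y\in Y_0$. The elements of $Z=Yy^{-1}$ have domain $c(y)$, so $c(y)=e$.
Thus $y_0y^{-1}\in G_e$, and $Zy_0y^{-1}=Yy^{-1}=Z$. This shows that $H$ is
infinite.

Since $e\in Z$, we have $H\subseteq Z$. By Lemma \ref{shift}, the module
$M=\sum_{h\in H}\rho_{h^{-1}}(L')$ is therefore contained in $S$. So $M$ is a
non-zero artinian graded submodule of $P^e$, and it is stable under $\rho_h$ for
all $h\in H$. This contradicts Proposition \ref{finitegroup}.
\end{proof}

\begin{prop}\label{finitesupport}
If $S$ is left artinian, then $\alpha$ has finite support.
\end{prop}

\begin{proof}
We may assume that $S\neq\{0\}$. By Lemma \ref{socle} and
Proposition \ref{simplesupport}, the set $F=\supp(\soc S)$ is finite. Suppose
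that $0\neq r\in R_g$. Then $r\delta_g=\rho_g(r\delta_{c(g)})$, so the graded
submodule $S\cap\rho_g(S\cap P^{c(g)})$ is non-zero. Let $L$ be a graded simple
submodule of it. Both $L$ and $\rho_{g^{-1}}(L)$ are graded simple submodules of
$S$. Hence, for $y\in\supp L$, both $y$ and $z=yg^{-1}$ belong to $F$. Since
$g=z^{-1}y$, there are at most $|F|^2$ possibilities for $g$.
\end{proof}

\subsection*{Proof of Theorem \ref{General}.}
By \eqref{product}, left multiplication by $\alpha_g(a)\delta_g$ sends
$x\delta_h$ to $\lambda_{g,a}(x)\delta_{gh}$ if $d(g)=c(h)$, and to zero
otherwise. The elements $\alpha_g(a)\delta_g$ generate $S$ additively.

Suppose that $S$ is left artinian. Then (i) holds by
Proposition \ref{finitesupport}. Let $K$ be an $\alpha$-closed left ideal of
$R_e$, and let $\widehat K$ be the left ideal of $S$ generated by $K\delta_e$.
It is additively generated by $K\delta_e$ and the homogeneous elements
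\[
(\lambda_{g_n,a_n}\circ\cdots\circ\lambda_{g_1,a_1})(x)\,\delta_{g_n\cdots g_1},
\qquad x\in K,\quad d(g_1)=e .
\]
Those of degree $e$ lie in $K\delta_e$, and so
$\widehat K\cap R_e\delta_e=K\delta_e$. Thus the inclusion preserving map
$K\mapsto\widehat K$ is injective, and (ii) follows.

Conversely, suppose that (i) and (ii) hold. A loop $\lambda$ at $e$ induces an
operator on $S$, which sends $x\delta_h$ to $\lambda(x)\delta_h$ if $c(h)=e$,
and to zero otherwise. Let $\Lambda$ be the set of all these operators. Each of
them is a composite of left multiplications, so every left ideal of $S$ is
$\Lambda$-stable. Each $R_h\delta_h$ is $\Lambda$-stable, and its
$\Lambda$-stable subgroups are the groups $K\delta_h$, where $K\subseteq R_h$ is
an $\alpha$-closed left ideal of $R_{c(h)}$. By (ii), $R_h\delta_h$ is artinian
over $\Lambda$. By (i) and Proposition \ref{modules}, so is $S$. Hence $S$ is
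left artinian.

For the last assertion, note that left ideals of $R_e$ are left ideals of $R$.
Thus (ii) holds whenever $R$ is left artinian. \qed

\section{Descent to the Coefficient Ring}\label{sec:classical}

In this section, we prove Theorem \ref{Classical}. Its five cases will be
treated together by means of the following notion.

\begin{defi}
We say that $\alpha$ is \emph{left absorbing} if
\[
R_h(R_gK)\subseteq (R_g\cap R_h)K
\]
whenever $c(g)=c(h)$ and $K$ is a left ideal of the ring $R_g$.
\end{defi}

We do not claim that all left ideals are $\alpha$-closed under this condition.
The point is that enough of them are.

\begin{prop}\label{descent}
If $\alpha$ is left absorbing and $S$ is left artinian, then $R$ is left
artinian.
\end{prop}

\begin{proof}
By Theorem \ref{General}, only finitely many $R_e$ are non-zero. It therefore
suffices to fix $e\in\ob(G)$ with $R_e\neq\{0\}$ and show that $R_e$ is left
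artinian. Let $\Gamma$ be the finite set of all $t\in\mor(G)$ with $c(t)=e$ and
$R_t\neq\{0\}$. For each set $X$ with $e\in X\subseteq\Gamma$, define two ideals
of $R_e$ by
\[
R_X=\bigcap_{t\in X}R_t,\qquad
R_X^+=\sum_{t\in\Gamma\setminus X}R_{X\cup\{t\}} .
\]
We claim that every left ideal $K$ of $R_e$ with
$R_X^+\subseteq K\subseteq R_X$ is $\alpha$-closed.

Assume the claim. By Theorem \ref{General}, $R_X/R_X^+$ is then an artinian left
$R_e$-module. We have $R_\Gamma^+=\{0\}$, and each $R_X^+$ is a finite sum of
ideals $R_{X'}$ with $|X'|=|X|+1$. Proposition \ref{modules} and downward
induction on $|X|$ show that every $R_X$ is artinian. Taking $X=\{e\}$ gives the
result.

It remains to prove the claim. For $g\in\mor(G)$ with $d(g)=e$, put
\[
K_g=R_{g^{-1}}K+(R_X^+\cap R_{g^{-1}})\subseteq K\cap R_{g^{-1}} .
\]
Then $\lambda_{g,a}(K)\subseteq\alpha_g(K_g)$ for all $a\in R_{g^{-1}}$, and
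$\alpha_e(K_e)\subseteq K$. By induction on the length of a loop, it is enough
to show that
\begin{equation}\label{step}
\lambda_{h,b}(\alpha_g(K_g))\subseteq\alpha_{hg}(K_{hg})
\qquad\text{whenever } d(h)=c(g)\text{ and } b\in R_{h^{-1}}.
\end{equation}
For $y\in R_{g^{-1}}$, put $\theta(y)=\alpha_{g^{-1}}(b\,\alpha_g(y))$. Since
$b\,\alpha_g(y)\in R_g\cap R_{h^{-1}}$, Proposition \ref{transport} shows that
$\theta$ takes values in $R_{g^{-1}}\cap R_{(hg)^{-1}}$. By (P2),
$\lambda_{h,b}(\alpha_g(y))=\alpha_{hg}(\theta(y))$. So \eqref{step} will follow
from $\theta(K_g)\subseteq K_{hg}$. Observe also that if $c(t)=e$, then
$\alpha_g(R_{g^{-1}}\cap R_t)=R_g\cap R_{gt}$ is an ideal of $R_{c(g)}$, whence
\begin{equation}\label{preserve}
\theta(R_{g^{-1}}\cap R_t)\subseteq R_t .
\end{equation}

{\bf Case 1:} $g^{-1}\notin X$. Then $R_X\cap R_{g^{-1}}\subseteq R_X^+$. By
\eqref{preserve},
\[
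\theta(K_g)\subseteq R_X\cap R_{g^{-1}}\cap R_{(hg)^{-1}}
\subseteq R_X^+\cap R_{(hg)^{-1}}\subseteq K_{hg}.
\]

{\bf Case 2:} $g^{-1}\in X$. Then $K\subseteq R_X\subseteq R_{g^{-1}}$. By
\eqref{preserve}, $\theta$ maps each $R_{X\cup\{t\}}$ into itself, and hence
$\theta(R_X^+)\subseteq R_X^+\cap R_{(hg)^{-1}}\subseteq K_{hg}$. Furthermore,
$K'=\alpha_g(K)$ is a left ideal of the ring $R_g$. As $\alpha$ is left
absorbing,
\[
\theta(R_{g^{-1}}K)\subseteq\alpha_{g^{-1}}\bigl(R_{h^{-1}}(R_gK')\bigr)
\subseteq\alpha_{g^{-1}}\bigl((R_g\cap R_{h^{-1}})K'\bigr)
\subseteq R_{(hg)^{-1}}K\subseteq K_{hg}.
\]
This proves \eqref{step}, and with it the claim.
\end{proof}

\begin{lema}\label{squares}
Let $R$ be an alternative ring with $2R=R$, and let $I$ be an ideal with
$II=I$. Then $I$ is additively generated by the squares of its elements.
\end{lema}

\begin{proof}
If $a,b\in I$ and $a=2a'$ with $a'\in R$, then $ab=2(a'b)\in2I$. Thus $I=2I$.
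Let $Q$ be the additive group generated by the squares of the elements of $I$.
It contains $a\circ b$ for all $a,b\in I$. Writing $b=2b'$ with $b'\in I$, we get
$aba=a\circ(a\circ b')-a^2\circ b'\in Q$. The identities
$ba^2=(ba)\circ a-aba$ and $a^2b=a\circ(ab)-aba$ now show that $Q$ is an ideal
of $I$.

In $A=I/Q$ we have $x^2=0$ and $(yx)x=yx^2=0$. Hence $A$ is anticommutative and
$(xy)z$ is skew-symmetric in its three arguments. In particular,
$(xy)z=(yz)x$. The function $f(x,y,z,w)=((xy)z)w$ changes sign when two adjacent
arguments are interchanged, so it is also skew-symmetric. Therefore
\[
f(x,y,z,w)=(zw)(xy)=-(xy)(zw)=-f(z,w,x,y)=-f(x,y,z,w).
\]
Since $AA=A$, the values of $f$ generate $A$ additively. Thus $A=2A=\{0\}$.
\end{proof}

\begin{prop}\label{absorbing}
In each of the cases {\rm (a)--(e)} of Theorem \ref{Classical}, $\alpha$ is left
absorbing.
\end{prop}

\begin{proof}
Let $c(g)=c(h)$, put $I=R_g$ and $J=R_h$, and let $K$ be a left ideal of $I$. We
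may assume that $I\neq\{0\}$.

(a) We have $J(IK)=(JI)K\subseteq(I\cap J)K$.

(b) Here $I=J$, so $J(IK)\subseteq JK=(I\cap J)K$.

(c) If $r\in J$ and $x\in K$, then $rx=r(1_Ix)=(r1_I)x$, and $r1_I\in I\cap J$.
Hence $J(IK)\subseteq JK\subseteq(I\cap J)K$.

(d) Let $r\in J$, $a,b\in I$ and $x\in K$, and put $u=ara\in I\cap J$. By
\eqref{alt1} and \eqref{alt2},
\[
r(a^2x)=r(a(ax))=(r\circ a)(ax)-a(r(ax))=(r\circ a)(ax)-ux .
\]
By \eqref{alt2}, \eqref{alt3} and \eqref{alt1},
\begin{align*}
r((aba)x)=r(a(b(ax)))&=\bigl(r(ab)+b(ar)\bigr)(ax)-b(ux)\\
&=\bigl(r(ab)+b(ar)\bigr)(ax)-(b\circ u)x+u(bx).
\end{align*}
In both final expressions, each term is the product of an element of $I\cap J$
and an element of $K$. Since the elements $a^2$ and $aba$ generate $I$
additively, $J(IK)\subseteq(I\cap J)K$.

(e) By Lemma \ref{squares}, this is a special case of (d).
\end{proof}

\subsection*{Proof of Theorem \ref{Classical}.}
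Sufficiency of the two conditions is the last assertion of
Theorem \ref{General}. If $S$ is left artinian, then $\alpha$ has finite support
by Proposition \ref{finitesupport}, and $R$ is left artinian by
Propositions \ref{descent} and \ref{absorbing}. \qed

\section{Examples with a Non-artinian Coefficient Ring}\label{sec:examples}

In this section, we prove Theorem \ref{Counter}. Let $G=\{e,g\}$ be the group of
order two, and let $k=\mathbb F_p$ for an odd prime $p$. Any ideal $I$ of a ring
$R$, together with an automorphism $\sigma$ of $I$ such that $\sigma^2=\id_I$,
defines a partial action with $R_g=I$ and $\alpha_g=\sigma$.

In both examples below, $I=ka\oplus V$, where $V=U\times U$ is an ideal of $R$
with $VV=\{0\}$, the element $a$ acts on $V$ as a non-zero scalar, and
\[
\sigma(a)=a,\qquad\sigma(v_1,v_2)=(v_2,v_1).
\]
The ideal $V$ is then $\alpha$-closed. Multiplication by $R$ will act only by
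scalars on the second coordinate of $V$, whereas the loops act non-trivially on
both coordinates.

\begin{exa}\label{commutative}
Let $F$ be an infinite field of characteristic $p$, let $V=F\times F$, and fix a
non-zero $\mu\in k$. Make $R'=ka\oplus F\oplus V$ into a commutative $k$-algebra,
with $F$ as a subalgebra, by the rules
\[
a^2=a,\quad aF=VV=\{0\},\quad av=\mu v,\quad r(v_1,v_2)=(\mu rv_1,0)
\qquad(v\in V,\ r\in F).
\]
Let $R=k1\oplus R'$ be the algebra obtained by adjoining an identity element.
Then $I=ka\oplus V$ is an ideal of $R$, and $\sigma$ is an automorphism of $I$.

Every additive subgroup of $\{0\}\times F\subseteq V$ is an ideal of $R$. As $F$
has infinite dimension over $k$, the ring $R$ is neither left nor right
artinian. On the other hand, for $r\in F$, the loops $\lambda_{e,r}$ and
$\lambda_{g,a}\circ\lambda_{e,r}\circ\lambda_{g,a}$ act on $V$ by
\[
(v_1,v_2)\mapsto(\mu rv_1,0)\qquad\text{and}\qquad
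(v_1,v_2)\mapsto(0,\mu^3rv_2).
\]
So an $\alpha$-closed left ideal contained in $V$ is an $(F\times F)$-submodule
of $V$, and there are only four of those. Also, $R/V\cong k\times k\times F$ is
an artinian ring. By Proposition \ref{modules}, applied with the loops as
operators, condition (ii) of Theorem \ref{General} holds. Hence
$R\star_\alpha G$ is left artinian. Since $R$ is commutative, it is also right
artinian, by Proposition \ref{opposite}.
\end{exa}

\begin{exa}\label{lie}
Let $U=k[t,t^{-1}]/k[t]$. This is an artinian $k[t]$-module of infinite
dimension over $k$. Put $V=U\times U$ and $R=ka\oplus kb\oplus V$, with the
alternating product given by
\[
[a,b]=0,\quad [V,V]=\{0\},\quad [a,v]=v,\quad [b,(v_1,v_2)]=(tv_1,0).
\]
As $a$ and $b$ act on $V$ by commuting operators, $R$ is a Lie algebra. Again
$I=ka\oplus V$ is an ideal and $\sigma$ is an automorphism of $I$.

Every additive subgroup of $\{0\}\times U$ is an ideal, so $R$ is neither left
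nor right artinian. The sum of the loops $\lambda_{e,b}$ and
$\lambda_{g,a}\circ\lambda_{e,b}\circ\lambda_{g,a}$ acts on $V$ as
multiplication by $t$. Thus the $\alpha$-closed left ideals contained in $V$ are
submodules of the artinian $k[t]$-module $V$. Since $R/V$ is finite, condition
(ii) of Theorem \ref{General} holds. Passing from left to right only changes the
loops by signs. Hence $R\star_\alpha G$ is left and right artinian.
\end{exa}

\subsection*{Proof of Theorem \ref{Counter}.}
For (a), take $\mu=1$ in Example \ref{commutative}. Then $a$ is an identity
element of $I$, so $\alpha$ is unital. For (b), take $\mu=1/2$, and consider the
associative algebra
\[
\begin{pmatrix}k&V\\0&F\end{pmatrix},
\]
in which $F$ acts on $V$ from the right by $(v_1,v_2)r=(v_1r,0)$. Under the
product $\frac12(xy+yx)$ it becomes $R'$, with $a$ as the upper left matrix
unit. Adjoining an identity element shows that $R$ is a special Jordan algebra.
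Part (c) is Example \ref{lie}. \qed

\begin{remark}
In the example for (a), the identity element of $R_g$ is not central in $R$.
This example also shows that Proposition 3.4 of the arXiv version of \cite{NOP},
which asserts that artinianity descends to $R$ for all unital partial actions,
needs a further hypothesis when $R$ is not associative. Theorem \ref{NOP} is not
affected, since it is contained in Theorem \ref{Classical}.
\end{remark}

\section{Applications to Groupoid Rings, Restricted Actions and Spaces}\label{sec:app}

Let $A$ be a ring and let $G$ be a non-empty groupoid. Take $R_e$ to be a copy of
$A$ for each $e\in\ob(G)$, put $R_g=R_{c(g)}$, and let each $\alpha_g$ be the
identity map of $A$. The resulting ring $R\star_\alpha G$ is the groupoid ring
$A[G]$. Connell's theorem therefore holds for arbitrary coefficient rings.

\begin{cor}
For any non-zero ring $A$, the groupoid ring $A[G]$ is left (right) artinian if
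and only if $\mor(G)$ is finite and $A$ is left (right) artinian.
\end{cor}

\begin{proof}
The action is global, so Theorem \ref{Classical}(b) applies.
\end{proof}

A basic source of non-unital partial actions is restriction. If a group $G$ acts
on a ring $T$ by automorphisms $\beta_g$, and $R$ is an ideal of $T$, then
$\beta$ restricts to a partial action $\alpha$ on $R$ with
$R_g=R\cap\beta_g(R)$.

\begin{cor}
Let $T$ be associative and let $R$ be any ideal of $T$. Then $R\star_\alpha G$ is
left (right) artinian if and only if the ring $R$ is left (right) artinian and
$R\cap\beta_g(R)=\{0\}$ for all but finitely many $g\in G$.
\end{cor}

\begin{proof}
This is a special case of Theorem \ref{Classical}(a).
\end{proof}

Finally, let a group $G$ act partially on a locally compact Hausdorff space $X$,
by homeomorphisms between open sets $X_{g^{-1}}\to X_g$. This induces a partial
action $\alpha$ on the ring $C_0(X)$ of continuous complex functions vanishing at
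infinity, with ideals $C_0(X_g)$. Such an ideal has an identity element only if
$X_g$ is compact.

\begin{cor}
The ring $C_0(X)\star_\alpha G$ is left (right) artinian if and only if $X$ is
finite and $X_g=\emptyset$ for all but finitely many $g\in G$.
\end{cor}

\begin{proof}
If $X$ is finite, then $C_0(X)$ is a finite product of fields. If
$x_1,x_2,\ldots$ are distinct points of $X$, then, by Urysohn's lemma, the ideals
of functions vanishing on $\{x_1,\ldots,x_n\}$ form a strictly descending chain.
Thus $C_0(X)$ is artinian exactly when $X$ is finite. Also,
$C_0(X_g)=\{0\}$ exactly when $X_g=\emptyset$. Now apply
Theorem \ref{Classical}(a).
\end{proof}

\end{document}
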